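\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\wlim}{w-lim}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The weak fixed point property in direct sums]{Permanence and failure of the weak fixed point property in direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ have the weak fixed point property for nonexpansive mappings. We prove that $X\oplus Y$ with a strictly monotone norm keeps this property if $Y$ has weak normal structure, is strongly regular (for instance, has the Radon--Nikod\'ym property), satisfies $M(Y)>1$, or has an equivalent asymptotically uniformly smooth norm. We also show that the property is not preserved by direct sums in general: there is a renorming $X$ of $L_1[0,1]$ which has it, while $X\oplus_\infty X$ does not.
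\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space is nonexpansive when $\|Tx-Ty\|\le\|x-y\|$ for $x,y\in C$. The space has the weak fixed point property (WFPP) when every such mapping has a fixed point, provided $C$ is nonempty, convex and weakly compact. All spaces in this paper are real.

The classical sufficient conditions for WFPP depend on the shape of the unit ball. Among them are weak normal structure (Kirk \cite{Ki}) and the inequality $M(X)>1$ (Dom\'{\i}nguez Benavides \cite{Do}). Alspach \cite{Al} proved that $L_1[0,1]$ fails WFPP, and Maurey \cite{Ma} that $c_0$ has it; see \cite{GoKi} for the background. Conditions invariant under renorming were found in 2026. A preprint of OpenAI \cite{OAI} proves that reflexivity suffices. An extension to the Radon--Nikod\'ym property is presented in Tanaka's note \cite{Ta} (we quote it from \cite[Section 6]{Ba}), and Barroso \cite{Ba} obtained WFPP for all spaces isomorphic to a subspace of $c_0$.

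The study of direct sums goes back to Belluce, Kirk and Steiner \cite{BKS}, who showed that normal structure passes to sums with the maximum norm, and to Landes \cite{La1,La2}, who found that it does not pass to $\ell_1$-sums. The basic question is whether the sum of two spaces with WFPP has WFPP. Continuing \cite{PrWi}, Wi\'snicki \cite{Wi1} proved that $X\oplus Y$ with a strictly monotone norm has WFPP if $X$ has WFPP and $Y$ has the generalized Gossez--Lami Dozo property (GGLD) or is uniformly convex in every direction. He later treated the case where $M(X)>1$ and $M(Y)>1$ \cite{Wi2}. Szczepanik \cite{Sz} allowed any $X$ with WFPP when $M(Y)>1$ and the sum is taken with a uniformly convex norm.

We prove two theorems. In Section 3 we show that $X\oplus Y$ with a strictly monotone norm has WFPP whenever $X$ has WFPP and $Y$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $Y$ has weak normal structure;
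\item[(b)] $Y$ is strongly regular;
\item[(c)] $M(Y)>1$;
\item[(d)] $Y$ has an equivalent asymptotically uniformly smooth norm.
\end{enumerate}
Case (a) contains both theorems of \cite{Wi1}, and case (c) contains the results just quoted from \cite{Wi2,Sz}. Cases (b) and (d) appear to be new even for $X=\{0\}$, where they extend the theorems of \cite{OAI,Ta} and the main theorem of \cite{Ba}, respectively. We do not use these results, but our Lemma \ref{slices} is an adaptation of the switching argument of \cite{OAI}.

In Section 4 we answer the basic question in the negative for the maximum norm. We construct a space $X$, isomorphic to $L_1[0,1]$, which has WFPP although $X\oplus_\infty X$ does not. Section 5 collects some consequences, including a strictly convex space without WFPP, and states the cases that we leave open.

\section{Preliminaries}

We first explain conditions (a)--(d). A space has weak normal structure if each of its weakly compact convex subsets $C$ with $\diam C>0$ contains a point $x$ with $\sup_{y\in C}\|x-y\|<\diam C$. Both GGLD and uniform convexity in every direction imply this property.

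A slice of a nonempty bounded convex set $D$ is a set of the form $\{x\in D:\varphi(x)>\sup_D\varphi-\delta\}$, where $\varphi$ is a continuous linear functional and $\delta>0$. A space is strongly regular if each such $D$ has convex combinations of slices of arbitrarily small diameter. The Radon--Nikod\'ym property implies the point of continuity property, which implies strong regularity. We shall use Bourgain's lemma \cite[Lemma II.1]{GGMS}: every nonempty relatively weakly open subset of a closed bounded convex set $D$ contains a convex combination of slices of $D$.

For $a\ge0$ let $R(a,Y)$ be the supremum of $\liminf_n\|y+y_n\|$ over all $y$ with $\|y\|\le a$ and all weakly null sequences $(y_n)$ in $B_Y$ such that $\limsup_m\limsup_n\|y_m-y_n\|\le1$. Put $M(Y)=\sup_a(1+a)/R(a,Y)$, see \cite{Do}. Since $R(a,Y)\le R(0,Y)+a$, the condition $M(Y)>1$ means that $R(a,Y)<1+a$ for some $a>0$.

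We call a norm $|\cdot|$ asymptotically uniformly smooth if for every $\varepsilon>0$ there is $\eta>0$ such that
\begin{equation}\label{aus}
\limsup_{n\to\infty}|y+y_n|\le|y|+\varepsilon s
\end{equation}
whenever $(y_n)$ is weakly null and $|y_n|\le s\le\eta|y|$. This sequential condition follows from the usual one, stated with subspaces of finite codimension. It holds for uniformly smooth norms and for the standard norms of $c_0$ and $c_0(\ell_p)$, $1\le p<\infty$.

A norm $\|\cdot\|_Z$ on $\mathbb R^2$ is strictly monotone if it is strictly increasing in each variable on $[0,\infty)^2$. We denote by $E=X\oplus_ZY$ the space of pairs $u=(u',u'')\in X\times Y$ normed by $\|u\|=\|(\|u'\|,\|u''\|)\|_Z$, and we put $A''=\{u'':u\in A\}$ for $A\subset E$. We may assume that $\|(0,1)\|_Z=1$, so that $\|u''\|\le\|u\|$. Strict monotonicity enters only through the next lemma.

\begin{lemma}\label{comp}
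There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that for each $f\in B_{E^*}$ one can find $h\in B_{Y^*}$ with
\[
\|u''\|-h(u'')\le\omega\bigl(\|u\|-f(u)\bigr),\qquad u\in B_E.
\]
\end{lemma}

\begin{proof}
Write the restriction of $f$ to $Y$ as $\beta h$, where $\beta$ is its norm and $\|h\|\le1$. Let $c=\max\{h(u''),0\}$. Then
\[
f(u)\le\sup\{f(u',y):\|y\|\le c\}\le\|(\|u'\|,c)\|_Z .
\]
Thus lowering the second coordinate of $(\|u'\|,\|u''\|)$ to $c$ decreases its norm by at most $\|u\|-f(u)$. By strict monotonicity and compactness, $\|u''\|-c$ is small when $\|u\|-f(u)$ is small, uniformly in $u$ and $f$. Finally, $\|u''\|-h(u'')\le2(\|u''\|-c)$.
\end{proof}

We fix a free ultrafilter on $\mathbb N$. The symbols $\lim_n$ and $\wlim_n$ denote limits and weak limits along it, and ``almost all $n$'' refers to it. Arrows and $o(1)$ refer to ordinary convergence.

\section{The Main Theorem}

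Let $K$ be a nonempty weakly compact convex set and $T:K\to K$ a nonexpansive mapping. We call $K$ minimal if it has no proper nonempty closed convex $T$-invariant subset. By Zorn's lemma, a space has WFPP if and only if all its minimal sets are singletons. We recall some standard facts, see \cite{GoKi}. A minimal set is separable, so its weak topology is metrizable. Suppose that $\diam K=1$. If $(z_n)$ is an approximate fixed point sequence in $K$, that is, $\|Tz_n-z_n\|\to0$, then the Goebel--Karlovitz lemma \cite{Go,Ka} gives
\begin{equation}\label{GK}
\|z_n-x\|\to1,\qquad x\in K.
\end{equation}
The equation $R_jx=\frac1jx+(1-\frac1j)TR_jx$ defines nonexpansive mappings $R_j:K\to K$, which satisfy
\begin{equation}\label{res}
\|TR_jx-R_jx\|\le1/j,\qquad\|R_jx-x\|\le j\|Tx-x\|.
\end{equation}
After a translation and a dilation, any minimal set with more than one point is \emph{normalized}: its diameter is $1$ and it contains a weakly null approximate fixed point sequence $(w_n)$. In particular $0\in K$. For $t\in[0,1]$, $z_n=R_j((1-t)w_n)$ and $z=\wlim_nz_n$, we then have
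\begin{equation}\label{dom}
\|z_n-w_n\|\le t+\|R_jw_n-w_n\|,\quad\|z\|\le t,\quad\|z_m-z_n\|\le1-t.
\end{equation}

Until Theorem \ref{Th1}, $K$ is a normalized minimal set in $E=X\oplus_ZY$, where $X$ is arbitrary and the norm of $Z$ is strictly monotone. Our aim is to show that $K''$ is a singleton.

Let $(x_i)$ be dense in $K$ and let $f_n\in B_{E^*}$ norm $w_n-\sum_i2^{-i}x_i$. Since $f_n(w_n-x_i)\le1$ for all $i$, \eqref{GK} shows that $f_n(w_n-x)\to1$ for all $x\in K$. Hence $f_n(w_n)\to1$, and $f_n\to0$ pointwise on the closed linear span $F$ of $K$. Let $h_n$ correspond to $f_n$ by Lemma \ref{comp}, and let $h$ be the weak$^*$ limit of $(h_n)$ along the ultrafilter. For $u_n\in B_E$,
\begin{equation}\label{norming}
\lim_nf_n(u_n)=\lim_n\|u_n\|\quad\Longrightarrow\quad\lim_nh_n(u_n'')=\lim_n\|u_n''\|.
\end{equation}
Put $b=\lim_n\|w_n''\|=\lim_nh_n(w_n'')$.

Following Bruck \cite{Br}, consider the family $\mathcal S$ of all nonexpansive $S:K\to K$ with $\|Sw_n-w_n\|\to0$. The set $\{S0:S\in\mathcal S\}$ is nonempty, convex and $T$-invariant, so it is dense in $K$. Let
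\[
\Delta=\{(x,\mu):0\le\mu\le1,\ x\in\mu K\}.
\]

\begin{lemma}\label{select}
Let $\Psi:\Delta\to\mathbb R$ be a Lipschitz function such that
\[
\lim_m\Psi(x+\lambda w_m,\mu+\lambda)\le\Psi(x,\mu)
\]
for all $(x,\mu)\in\Delta$ and $0\le\lambda\le1-\mu$. Then $\Psi(0,1)\le\Psi(0,0)$.
\end{lemma}

\begin{proof}
Since $\Psi$ is Lipschitz, the limit is uniform on norm compact sets of triples $(x,\mu,\lambda)$. Given $\varepsilon>0$, we can therefore choose $m_1<m_2<\dots$ so that
\[
\Psi\Bigl(\sum_{i\le j}\lambda_iw_{m_i},\sum_{i\le j}\lambda_i\Bigr)\le\Psi\Bigl(\sum_{i<j}\lambda_iw_{m_i},\sum_{i<j}\lambda_i\Bigr)+2^{-j}\varepsilon
\]
for all $\lambda_1,\dots,\lambda_j\ge0$ with sum at most $1$. Hence $\Psi(x,1)\le\Psi(0,0)+\varepsilon$ on the convex hull of $(w_{m_i})$. By Mazur's theorem, $0$ is in the closure of this hull.
\end{proof}

The following fact is the core of \cite[Section 3]{Wi1}. We include a short proof.

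\begin{lemma}\label{flat}
If some approximate fixed point sequence in $K$ has norm convergent second coordinates, then $K''$ is a singleton.
\end{lemma}

\begin{proof}
Passing to a subsequence and translating, we may suppose that this sequence is $(w_n)$, so $\|w_n''\|\to0$. Let $S\in\mathcal S$, $x\in K$, $t\in[0,1]$ and $z_n=S((1-t)x+tw_n)$. We have $\|w_n-z_n\|\le1-t+o(1)$, $\|z_n-Sx\|\le t$ and $f_n(w_n-Sx)\to1$. So \eqref{norming} applies to both $w_n-z_n$ and $z_n-Sx$, and
\[
\lim_n\|z_n''\|=\lim_n\|w_n''-z_n''\|\le\lim_nh_n(w_n''-(Sx)'')\le\|(Sx)''\|.
\]
Consequently, for any $k$ and $\eta>0$, Lemma \ref{select} applies to
\[
\Psi(x,\mu)=\Bigl\|\Bigl(S\Bigl(\frac{\eta w_k+x}{\eta+\mu}\Bigr)\Bigr)''\Bigr\|.
\]
It gives $\|(S0)''\|\le\Psi(0,1)+\eta\le\|(Sw_k)''\|+\eta$. Letting $k\to\infty$ and $\eta\to0$, we get $(S0)''=0$. The points $S0$ are dense in $K$.
\end{proof}

For cases (a) and (b) we use an idea of \cite{OAI}: the terms of a convex combination are replaced, one at a time, by a common approximate fixed point, and the resulting increments are divided by their weights. Instead of building a tree, we work with a class closed under this operation.

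Let $\mathcal G$ consist of all sequences $G=(G_n)$ of nonexpansive mappings $G_n:K\to F$ such that
\begin{enumerate}
\item[(i)] $G_nw_n=0$, and hence $\|G_nx\|\le1$ for $x\in K$;
\item[(ii)] $\bigcup_nG_n(K)$ is relatively weakly compact;
\item[(iii)] the mapping $\bar Gx=\wlim_nG_nx$ satisfies $\lim_mf_m(\bar Gw_m)=1$.
\end{enumerate}
This class is convex and contains the sequence $I$ given by $I_nx=x-w_n$. Define
\[
\Gamma(G,x)=\bigl((\bar Gx)'',\,-\lim_nh_n((G_nx)'')\bigr)\in Y\times\mathbb R,
\]
and let $D$ be the closed convex hull of all these points. The set $D$ is bounded, $\Gamma$ is affine in $G$ and Lipschitz in $x$, and $\Gamma(I,x)=(x'',b-h(x''))$.

\begin{lemma}\label{slices}
For every slice of $D$ there is $H\in\mathcal G$ such that $\Gamma(H,w_m)$ lies in this slice for almost all $m$.
\end{lemma}

\begin{proof}
Fix $\varphi\in(Y\times\mathbb R)^*$ and put $c=\sup_{H\in\mathcal G}\lim_m\varphi(\Gamma(H,w_m))$. We must show that $\varphi\le c$ on $D$. The functionals $\psi_n(u)=\varphi(u'',-h_n(u''))$ are uniformly bounded, and $\varphi(\Gamma(G,x))=\lim_n\psi_n(G_nx)$.

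Let $G\in\mathcal G$. For $(x,\mu)\in\Delta$ and $0<\lambda\le1-\mu$ define
\[
H_nz=\frac1\lambda\Bigl[G_n\bigl(x+\lambda z+(1-\mu-\lambda)w_n\bigr)-G_n\bigl(x+(1-\mu)w_n\bigr)\Bigr].
\]
These mappings are nonexpansive and satisfy (i) and (ii). The point $x+\lambda w_m+(1-\mu-\lambda)w_n$ is within $1-\lambda$ of $w_m$. Hence
\[
\lambda f_m(\bar Hw_m)\ge f_m(\bar Gw_m)-(1-\lambda)-f_m(v),
\]
where $v=\wlim_nG_n(x+(1-\mu)w_n)\in F$. As $f_m(v)\to0$, we obtain (iii), so $H\in\mathcal G$. The Lipschitz function
\[
\Psi(x,\mu)=\lim_n\psi_n\bigl(G_n(x+(1-\mu)w_n)\bigr)-\mu c
\]
satisfies
\[
\Psi(x+\lambda w_m,\mu+\lambda)-\Psi(x,\mu)=\lambda\bigl(\varphi(\Gamma(H,w_m))-c\bigr).
\]
By Lemma \ref{select}, $\varphi(\Gamma(G,0))-c=\Psi(0,1)\le\Psi(0,0)=0$.

If $S\in\mathcal S$, then $\|G_nSw_n\|\to0$, and the mappings $z\mapsto G_nSz-G_nSw_n$ form another element of $\mathcal G$. For this element the last inequality reads $\varphi(\Gamma(G,S0))\le c$. By density, $\varphi(\Gamma(G,x))\le c$ for all $x\in K$.
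\end{proof}

The next proof turns a limit-affine sequence into a limit-constant one, in the terminology of Landes \cite{La1}.

\begin{lemma}\label{wns}
If $Y$ has weak normal structure, then $b=0$.
\end{lemma}

\begin{proof}
Suppose that $b>0$. For $H\in\mathcal G$ put $d_m=(\bar Hw_m)''$, $d=\wlim_md_m$ and $y_m=w_m''+d_m$. The sets $Q=\overline{\conv}(\bar H(K)\cup\{0\})$ and $C=K''+Q''$ are convex and weakly compact, and $y_m\in C$. For $x\in K$ and $v\in Q$, \eqref{norming} applies to $w_m-x$ and to $\bar Hw_m-v$. Adding the two conclusions, we get
\[
\lim_m\|y_m-y\|=\lim_mh_m(y_m-y)=r+h(d)-h(y),\qquad y\in C,
\]
where $r=b+\lim_m\|d_m-d\|>0$. Let $C_0=\{y\in C:h(y)=h(d)\}$.

We claim that $\lim_m\dist(y_m,C_0)=0$ for a suitable $H$. If $h$ vanishes on $K''$, take $H=I$; then $C_0=C$. Otherwise pick $x\in K$ with $h(x'')\neq0$. Lemma \ref{slices}, applied to a thin slice determined by $h$ or $-h$, gives $H$ for which $h(d)h(x'')>0$. The points $x''+d$ and $0$ of $C$ then lie strictly on opposite sides of the hyperplane $\{h=h(d)\}$. Since $\lim_mh(y_m)=h(d)$, moving $y_m$ slightly towards one of them proves the claim.

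We thus have $\tilde y_m\in C_0$ with $\lim_m\|\tilde y_m-y\|=r$ for all $y\in C_0$. Take any $u_1\in C_0$. Suppose that $u_1,\dots,u_k\in C_0$ have mutual distances at most $r$. Their average $\bar u$ satisfies $\|\bar u-u_i\|<r$ for $i\le k$. Therefore, for almost all $m$, the point $u_{k+1}=(k\tilde y_m+\bar u)/(k+1)$ satisfies
\[
\max_{i\le k}\|u_{k+1}-u_i\|\le r,\qquad\dist(u_{k+1},\conv\{u_1,\dots,u_k\})\ge r-\frac{3r}{k+1}.
\]
The closed convex hull of the resulting sequence is weakly compact, has diameter $r$, and $\|u_k-y\|\to r$ for each of its points $y$. This contradicts weak normal structure.
\end{proof}

\begin{lemma}\label{sr}
If $Y$ is strongly regular, then $b=0$.
\end{lemma}

\begin{proof}
Suppose that $b>0$. The set $W=\{(d,t)\in D:t-h(d)>b/2\}$ is convex, relatively weakly open in $D$, and contains $\Gamma(I,0)$. Its projection onto $Y$ has a convex combination $O=\sum_i\theta_iO_i$ of slices with $\diam O<b/8$. The preimage of $O_i$ in $W$ is nonempty and relatively weakly open in $D$, so by Bourgain's lemma it contains a convex combination of slices of $D$. By Lemma \ref{slices} and the convexity of $\mathcal G$, there is $H\in\mathcal G$ such that $(d_m,t_m)=\Gamma(H,w_m)$ lies in $W$ and $d_m\in O$ for almost all $m$.

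Now $\|H_nw_m\|\le1$ and $\lim_m\lim_nf_m(H_nw_m)=1$. By Lemma \ref{comp},
\[
\lim_mt_m\le\lim_m\lim_n\|(H_nw_m)''\|=\lim_mh_m(d_m).
\]
Fixing $d\in O$, we arrive at the contradiction
\[
b/2\le\lim_m(h_m-h)(d_m)\le\lim_m(h_m-h)(d)+b/4=b/4.\qedhere
\]
\end{proof}

For case (c) we add a connectedness argument to the method of \cite{Do,Wi2}.

\begin{lemma}\label{M}
If $M(Y)>1$, then $K''$ is a singleton.
\end{lemma}

\begin{proof}
Fix $a,\eta>0$ with $R(a,Y)\le1+a-\eta$. For $z_n$ and $z$ as in \eqref{dom}, put
\[
p_j(t)=\|z''\|,\quad q_j(t)=\lim_m\lim_n\|z_m''-z_n''\|,\quad c_j(t)=\lim_n\|z_n''\|.
\]
These functions of $t$ are $2$-Lipschitz, and $p_j(0)=q_j(1)=0$. By \eqref{GK} and \eqref{res}, there are positive $\varepsilon_j\to0$ with $\|R_jx\|\ge1-\varepsilon_j$ on $K$. We claim that
\begin{equation}\label{pq}
p_j+q_j-2\omega(2\varepsilon_j)\le c_j\le p_j+q_j-\eta\min\{q_j,p_j/a\}.
\end{equation}

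Let $f\in B_{E^*}$ norm $z_m$. Then $f(z)+\lim_nf(z_m-z_n)\ge1-\varepsilon_j$. By \eqref{dom}, $f$ norms both $z$ and almost every $z_m-z_n$ to within $2\varepsilon_j$. Lemma \ref{comp} gives
\[
\|z_m''\|\ge\|z''\|+\lim_n\|z_m''-z_n''\|-2\omega(2\varepsilon_j),
\]
and the first inequality follows. For the second, pass to a subsequence along which the limits defining $z,q_j,c_j$ are ordinary limits. Then $\limsup_n\|z_n''-z''\|\le q_j$, so we may assume that $\kappa=\min\{q_j,p_j/a\}>0$. It remains to apply the definition of $R(a,Y)$ to the first term in
\[
z_n''=\kappa\Bigl(\frac{az''}{p_j}+\frac{z_n''-z''}{q_j}\Bigr)+\Bigl(1-\frac{\kappa a}{p_j}\Bigr)z''+\Bigl(1-\frac\kappa{q_j}\Bigr)(z_n''-z'').
\]

By continuity there is $t_j$ with $p_j(t_j)=q_j(t_j)$. By \eqref{pq} this common value tends to $0$, and so does $c_j(t_j)$. For suitable $n_j$, the sequence $R_j((1-t_j)w_{n_j})$ therefore satisfies the hypothesis of Lemma \ref{flat}.
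\end{proof}

In case (d) we compose many resolvents, as is done in a different way in \cite{OAI,Ba}. Step 1 below is a concentration estimate of the kind introduced by Kalton and Randrianarivony \cite{KR}.

\begin{lemma}\label{smooth}
If $Y$ has an equivalent asymptotically uniformly smooth norm, then $K''$ is a singleton.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $y:\mathbb N^r\to K''$ and $0\le i\le r$ put
\[
y_i(j_1,\dots,j_i)=\wlim_{j_{i+1}}\cdots\wlim_{j_r}y(j_1,\dots,j_r).
\]
There are numbers $\tau_k\downarrow0$, independent of $r$, with the following property.

\smallskip
$(*)$ \emph{Suppose that, for each $i$, a change of $j_i$ alone moves $y_i$ by at most $2t_i$, where $0\le t_i\le\tau_k$ and $\sum_it_i\le1$. Then $\|y(j_1,\dots,j_r)-y_0\|\le2^{-k}$ for some arbitrarily large $j_1,\dots,j_r$.}
\smallskip

Indeed, scale the smooth norm so that $|\cdot|\le\frac12\|\cdot\|$. Given $\varepsilon$, take $\eta\le1$ as in \eqref{aus} and suppose that all $t_i\le\varepsilon\eta$. Choose the indices successively. As a sequence in $j_i$, the difference $y_i-y_{i-1}$ satisfies $|y_i-y_{i-1}|\le t_i$ and has a weakly null subsequence. If $|y_{i-1}-y_0|<\varepsilon$, then $|y_i-y_0|\le2\varepsilon$ for every $j_i$. Otherwise \eqref{aus} gives arbitrarily large $j_i$ with $|y_i-y_0|\le|y_{i-1}-y_0|+2\varepsilon t_i$. In the end $|y_r-y_0|\le4\varepsilon$, which proves $(*)$.

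\emph{Step 2.} For a partition $\pi$ given by $0=a_0<\dots<a_r=1$, put
\[
s_i=\frac{1-a_i}{1-a_{i-1}},\qquad\Theta_ix=R_{j_i}(s_ix),\qquad u_\pi(j_1,\dots,j_r)=\Theta_1\cdots\Theta_r0.
\]
Let $e(\pi)=\wlim_{j_1}\cdots\wlim_{j_r}u_\pi''$. The mapping $\Theta_1\cdots\Theta_i$ is $(1-a_i)$-Lipschitz. By \eqref{res} and induction, for $i<l$ and $v\in K$,
\[
\|\Theta_{i+1}\cdots\Theta_lv-v\|\le1-s_{i+1}\cdots s_l+(j_{i+1}+\dots+j_l)\|Tv-v\|,
\]
and $1-s_{i+1}\cdots s_l=(a_l-a_i)/(1-a_i)$. If $l<r$, the point $v=\Theta_{l+1}\cdots\Theta_r0$ satisfies $\|Tv-v\|\le1/j_{l+1}$.

Now alter the partition and the indices inside $[a_i,a_l]$ only. By these estimates, in the limit over $j_{l+1},\dots,j_r$ the point $u_\pi$ moves by at most $2(a_l-a_i)$. For $l=r$ this follows from the Lipschitz bound alone. Hence $(*)$ applies to $u_\pi''$ with $t_i=a_i-a_{i-1}$, if these lengths are at most $\tau_k$. Moreover,
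\begin{equation}\label{lip}
\|e(\pi)-e(\tilde\pi)\|\le2|J|
\end{equation}
if $\pi$ and $\tilde\pi$ agree outside an interval $J$ whose endpoints belong to both.

\emph{Step 3.} We need a norm convergent sequence of points $e(\pi)$ with mesh tending to $0$. For each countable ordinal $\alpha>0$ fix ordinals $\alpha[n]<\alpha$ such that every $\beta<\alpha$ satisfies $\beta\le\alpha[n]$ for large $n$. A labelled partition $\lambda$ is a partition whose intervals carry countable ordinals $\alpha_1,\dots,\alpha_r$. Let $\lambda(n_1,\dots,n_r)$ be obtained by dividing the $i$th interval, whenever $\alpha_i>0$, into $n_i$ equal parts labelled $\alpha_i[n_i]$. If all labels are $0$, let $e(\lambda)$ be as in Step 2. Otherwise define, by recursion on the largest label,
\[
e(\lambda)=\wlim_{n_1}\cdots\wlim_{n_r}e(\lambda(n_1,\dots,n_r)).
\]
This formula is trivially true also when all labels are $0$. By induction on the largest label, \eqref{lip} holds for labelled partitions which agree, together with their labels, outside $J$. Suppose that all intervals of $\lambda$ with a positive label have length at most $\tau_k$. Then $(*)$, with $t_i=0$ when $\alpha_i=0$, gives arbitrarily large $n_1,\dots,n_r$ such that
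\begin{equation}\label{refine}
\|e(\lambda(n_1,\dots,n_r))-e(\lambda)\|\le2^{-k}.
\end{equation}

Let $A_{k,\alpha}$ be the norm closure of the set of all $e(\lambda)$, where $\lambda$ has mesh at most $\tau_k$ and all labels at least $\alpha$. These nonempty closed subsets of the separable set $K''$ decrease with $\alpha<\omega_1$. So there is a countable $\alpha$ with $A_{k,\alpha}=A_{k,\alpha+1}$ for all $k$. By \eqref{refine}, every point of $A_{k,\alpha}$ is at distance at most $2^{-k}$ from $A_{k+1,\alpha}$. Hence there are $\lambda_k$ of mesh at most $\tau_k$ such that $(e(\lambda_k))$ converges in norm.

Starting from $\lambda_k$, apply \eqref{refine} successively with $k,k+1,\dots$, each time dividing finely enough for the next application. The largest label decreases strictly. After finitely many steps we reach a partition $\pi_k$ with all labels $0$, mesh at most $\tau_k$, and $\|e(\pi_k)-e(\lambda_k)\|\le2^{1-k}$. Step 2 gives a point $v_k=u_{\pi_k}(j_1,\dots,j_r)$ with $j_1\ge k$ and $\|v_k''-e(\pi_k)\|\le2^{-k}$. Lemma \ref{flat} applies to $(v_k)$.
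\end{proof}

\begin{theorem}\label{Th1}
Let $X$ and $Y$ be Banach spaces, let the norm of $Z$ be strictly monotone, and let $Y$ satisfy one of the conditions \textup{(a)--(d)}. Then every minimal set in $X\oplus_ZY$ lies in $X\times\{y\}$ for some $y\in Y$. In particular, if $X$ has WFPP, then so does $X\oplus_ZY$.
\end{theorem}

\begin{proof}
We may assume that the minimal set $K$ is normalized. In cases (a) and (b), Lemmas \ref{wns} and \ref{sr} give $b=0$, so Lemma \ref{flat} applies to a subsequence of $(w_n)$. Cases (c) and (d) are Lemmas \ref{M} and \ref{smooth}. Thus $K''$ is a singleton, and $K$ is affinely isometric to a weakly compact convex subset of $X$. If $X$ has WFPP, then $T$ has a fixed point in $K$.
\end{proof}

\section{The Maximum Norm}

Our plan is to renorm $L_1$ so that it still fails WFPP, and then to divide the functionals defining the norm into two classes, both of which are needed by every nontrivial minimal set.

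Let $\Omega=[0,1]^{\mathbb N}$, with the product Lebesgue measure $P$ and coordinates $\xi_1,\xi_2,\dots$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the $\xi_i$ with $i<k$, and $\mathcal T_k$ the one generated by the $\xi_i$ with $i\ge k$. Write $\EE_k$ for the conditional expectation given $\mathcal T_k$. For $x\in L_1(\Omega)$ we have $\EE_kx\to\int x$ in norm. Call a sequence $(\varphi_n)$ \emph{remote} if it is bounded in $L_\infty$ and $\varphi_n$ is $\mathcal T_{k_n}$-measurable for some $k_n\to\infty$. Then
\begin{equation}\label{remote}
\int\varphi_nx-\int\varphi_n\int x\to0,\qquad x\in L_1(\Omega).
\end{equation}

A sign is a measurable function $g:\Omega\to\{-1,1\}$. Put
\[
\sigma(g)=\min\{P(g=1),P(g=-1)\},\qquad V_l(g)=1-(\EE_lg)^2,
\]
and note that $\int V_l(g)=\|g-\EE_lg\|_1$. Let $\Sigma_1$ be the set of signs $g$ for which there is $l$ such that
\begin{equation}\label{colour}
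\int V_l(g)\le\sigma(g)^2\quad\text{and}\quad P\Bigl(V_l(g)\le\frac{\sigma(g)^2}{20}\Bigr)\le\frac{\sigma(g)^2}2.
\end{equation}
Let $\Sigma_2$ consist of the remaining signs. Both classes are invariant under $g\mapsto-g$.

Let $L=\{x\in L_1(\Omega):\int x=0\}$. Fix $0<\gamma_1<\gamma_2<\dots$ with $\gamma_k\to1$; such weights appear in Lin's renorming of $\ell_1$ \cite{Li}. For $i=1,2$ define a seminorm on $L$ by
\[
p_i(x)=\sup\Bigl\{\gamma_k\Bigl|\int gx\Bigr|:k\ge1,\ g\in\Sigma_i\text{ is $\mathcal T_k$-measurable}\Bigr\},
\]
with $\sup\emptyset=0$. Then
\[
N(x):=\max\{p_1(x),p_2(x)\}=\sup_k\gamma_k\|\EE_kx\|_1 .
\]
Define $\varepsilon_k$ by
\[
\frac1{\gamma_k+\varepsilon_k}=\frac{1-2^{-k}}{\gamma_k}+\frac{2^{-k}}{\gamma_{k+1}},
\]
so that $0<\varepsilon_k<1-\gamma_k$. Fix a compact injective operator $J:L\to\ell_2$ with $\|J\|\le1$, and put
\[
\nu_k(x)=\gamma_k\|x\|_1+\varepsilon_k\|Jx\|_2 .
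\]
The same formula defines $\nu_k$ on pairs $x=(x_1,x_2)\in L\times L$, where $\|x\|_1=\|x_1\|_1+\|x_2\|_1$ and $Jx=(Jx_1,Jx_2)\in\ell_2\oplus_2\ell_2$. Our space is $X=L\times L$ with the norm
\[
\|x\|=\sum_{k=1}^\infty2^{-k}\max\{p(x),\nu_k(x)\},\qquad p(x)=\max\{p_1(x_1),p_2(x_2)\}.
\]
We have $p(x)\le\|x\|$ and $\gamma_1\|x\|_1\le\|x\|\le\|x\|_1$. In particular, $X$ is isomorphic to $L_1[0,1]$. The mapping $x\mapsto((x,0),(0,x))$ is an isometric embedding into $X\oplus_\infty X$ of the space $L$ with the norm
\[
\|x\|_*=\sum_{k=1}^\infty2^{-k}\max\{N(x),\nu_k(x)\}.
\]

The mappings $S_k$ below are variants of Alspach's mapping \cite{Al}. Summing a series of such mappings to gain contraction is an idea found in \cite{BLS}.

\begin{lemma}\label{fails}
The space $(L,\|\cdot\|_*)$ fails WFPP.
\end{lemma}

\begin{proof}
The set $C=\{x\in L:|x|\le1\}$ is convex and weakly compact. For $x\in C$ let $S_kx$ equal $1$ where $2\xi_k-1<\EE_{k+1}x$, and $-1$ elsewhere. Then $S_kx$ is $\mathcal T_k$-measurable, and
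\[
\EE_{k+1}S_kx=\EE_{k+1}x,\qquad\|S_kx-S_ky\|_1=\|\EE_{k+1}(x-y)\|_1 .
\]
So $U=\sum_k2^{-k}S_k$ maps $C$ into $C$.

Fix $x,y\in C$ and let $m_k=\|\EE_k(x-y)\|_1$, a nonincreasing sequence. Since $\|\EE_j(S_kx-S_ky)\|_1=m_{\max\{j,k+1\}}\le m_j$, we have $N(Ux-Uy)\le N(x-y)$. Fix $j$ and let $\mu=\max\{N(x-y),\nu_j(x-y)\}$. Then $m_k\le\mu/\gamma_j$ for all $k$, and $m_{j+1}\le\mu/\gamma_{j+1}$. By the choice of $\varepsilon_j$,
\[
\nu_j(Ux-Uy)\le(\gamma_j+\varepsilon_j)\sum_k2^{-k}m_{k+1}\le\mu .
\]
Hence $U$ is nonexpansive for $\|\cdot\|_*$.

Suppose that $Ux=x$. Applying $\EE_k-\EE_{k+1}$, we get
\[
\EE_kx-\EE_{k+1}x=(1-2^{1-k})(\EE_kx-\EE_{k+1}x)+2^{-k}(S_kx-\EE_{k+1}x).
\]
Thus $S_kx=2\EE_kx-\EE_{k+1}x\to0$ in $L_1$. This is impossible because $|S_kx|=1$.
\end{proof}

To show that $X$ has WFPP, we suppose that it contains a normalized minimal set $K$. We keep the notation $T$, $(w_n)$, $R_j$ and use \eqref{GK}--\eqref{dom}.

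\begin{lemma}\label{tight}
If $(z_n)$ is an approximate fixed point sequence in $K$ and $x\in K$, then $p(z_n-x)\to1$ and $\|z_n-x\|_1\to1$. Moreover, $K$ lies in $L\times\{0\}$ or in $\{0\}\times L$.
\end{lemma}

\begin{proof}
Let $z=\wlim_nz_n$. For $x\in K$ put $A(x)=\lim_np(z_n-x)$ and $B(x)=\lim_n\|z_n-x\|_1$. As $J$ is compact,
\[
B_k(x):=\lim_n\nu_k(z_n-x)=\gamma_kB(x)+\varepsilon_k\|J(z-x)\|_2 .
\]
All these functions are convex and continuous, and $\sum_k2^{-k}\max\{A,B_k\}=1$ on $K$ by \eqref{GK}. So each $\max\{A,B_k\}$ is affine.

Suppose that $B_k>A$ at some point. Then $B_k$, and hence $\|J(z-\cdot)\|_2$, is affine on a nonempty relatively open convex subset of $K$. Since Hilbert space is strictly convex and $J$ is injective, this subset lies in a line. Then $K$ is a segment, contrary to \eqref{GK}. Thus $A\ge B_k$ for all $k$, which gives $A=1$ and $B\le1$. Also $B\ge A$. The argument applies to every subsequence of $(z_n)$, so the first assertion follows.

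Since $p(u)\le\max\{\|u_1\|_1,\|u_2\|_1\}$, for each $x\in K$ the smaller of the $L_1$-norms of the two coordinates of $w_n-x$ tends to $0$. Take $x=0$. Along a subsequence, one coordinate of $w_n$ tends to $0$ in norm, and the other is weakly null with $L_1$-norm tending to $1$. The latter has no norm convergent subsequence. Therefore the former coordinate vanishes at every $x\in K$.
\end{proof}

From now on we regard $K$ as a subset of $L$, with $p=p_i$ for one fixed $i\in\{1,2\}$. Let $(z_n)$ be an approximate fixed point sequence in $K$. By Lemma \ref{tight} there are $\mathcal T_{k_n}$-measurable signs $g_n\in\Sigma_i$ with $\gamma_{k_n}\int g_nz_n\to1$. We say that these signs, and the sets $G_n=\{g_n=1\}$, are \emph{attached} to $(z_n)$. Since $\|z_n\|_1\to1$, we have $k_n\to\infty$. Thus $(g_n)$ is remote, $\int g_nz_n\to1$, and
\begin{equation}\label{att}
\int g_nx_n\le p(x_n)+o(1)\le\|x_n\|+o(1)
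\end{equation}
for every bounded sequence $(x_n)$ in $L$.

\begin{lemma}\label{sets}
There are $\theta\in(0,1)$ and a function $\rho\ge0$ with $\int\rho=1/\kappa$, where $\kappa=2\theta(1-\theta)$, such that $-\theta\rho\le x\le(1-\theta)\rho$ for all $x\in K$. If $(G_n)$ and $(\tilde G_n)$ are attached to approximate fixed point sequences $(z_n)$ and $(\tilde z_n)$, then
\begin{gather}
P(G_n)\to\theta,\qquad\|z_n-\rho(\one_{G_n}-\theta)\|_1\to0,\label{shape}\\
P(G_n\triangle\tilde G_n)\le\kappa\|z_n-\tilde z_n\|+o(1).\label{metric}
\end{gather}
\end{lemma}

\begin{proof}
Let signs $a_n$ and sets $A_n$ be attached to $(w_n)$. The set $K$ is uniformly integrable. Passing to a subsequence, we may assume that $P(A_n)\to\theta$ and that $\one_{A_n}w_n$ converges weakly to some $u$. Since $\int w_n=0$, the integrals of $w_n$ over $A_n$ and over its complement tend to $1/2$ and $-1/2$. Hence $\int u=1/2$ and, by uniform integrability, $0<\theta<1$.

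Let $x\in K$. By \eqref{remote} and Lemma \ref{tight}, both $\int a_n(w_n-x)$ and $\|w_n-x\|_1$ tend to $1$. So the negative part of $a_n(w_n-x)$ tends to $0$ in $L_1$. Taking weak limits of $\one_{A_n}(w_n-x)$ and $(1-\one_{A_n})(x-w_n)$ with the help of \eqref{remote}, we obtain $u-\theta x\ge0$ and $u+(1-\theta)x\ge0$. Thus $\rho=u/(\theta(1-\theta))$ gives the required bounds, and $\rho\ge0$ because $0\in K$.

For a general sequence $(z_n)$, these bounds and \eqref{remote} give
\[
\frac12+o(1)=\int_{G_n}z_n\le(1-\theta)\int_{G_n}\rho=\frac{P(G_n)}{2\theta}+o(1).
\]
The same computation on the complement gives $1-P(G_n)\ge1-\theta-o(1)$. So $P(G_n)\to\theta$. Using the bounds again,
\[
\|\rho(\one_{G_n}-\theta)-z_n\|_1=(1-\theta)\int_{G_n}\rho+\theta\int_{\Omega\setminus G_n}\rho-\int g_nz_n\to0 .
\]
Finally, by \eqref{remote} and \eqref{shape},
\[
\frac{P(G_n\triangle\tilde G_n)}\kappa=\int g_n\rho(\one_{G_n}-\one_{\tilde G_n})+o(1)=\int g_n(z_n-\tilde z_n)+o(1),
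\]
and \eqref{att} yields \eqref{metric}.
\end{proof}

We keep the signs $a_n$ and the sets $A_n$ attached to $(w_n)$. Put $\sigma=\min\{\theta,1-\theta\}$. Then $\sigma\le\kappa\le2\sigma$, and $\sigma(g_n)\to\sigma$ for all attached signs. We now exclude both values of $i$. The first argument uses metric midpoints of approximate fixed points, as in \cite{Ma}, and the second uses the points \eqref{dom}, as in \cite{Do}.

\begin{lemma}\label{not1}
The case $i=1$ is impossible.
\end{lemma}

\begin{proof}
Let $(B_j)$ be attached to $(R_j0)$. Choose $l_j$ so that $B_j$ differs from a set in $\mathcal F_{l_j}$ by measure at most $1/j$. Then choose $n_j,m_j\ge j$ so that $R_j$ moves $w_{n_j}$ and $w_{m_j}$ by at most $1/j$, the sets $A=A_{n_j}$ and $A'=A_{m_j}$ belong to $\mathcal T_{l_j}$, and $|P(A\cap A')-P(A)P(A')|\le1/j$. The last condition can be met by \eqref{remote}. Let $g_j$ and $G_j$ be attached to
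\[
z_j=R_j\bigl(\tfrac12(w_{n_j}+w_{m_j})\bigr).
\]
It suffices to show that $g_j\notin\Sigma_1$ for large $j$. All error terms below are uniform in $l$.

By \eqref{metric}, $P(G_j\triangle A)$ and $P(G_j\triangle A')$ are at most $\kappa/2+o(1)$. Their sum is at least $P(A\triangle A')+2P((A\cap A')\setminus G_j)$, and $P(A\triangle A')\to\kappa$. Hence $P((A\cap A')\setminus G_j)\to0$. If $l\le l_j$, then $A\cap A'\in\mathcal T_l$, and
\[
\int_{A\cap A'}V_l(g_j)\le2\int_{A\cap A'}(1-\EE_lg_j)=4P((A\cap A')\setminus G_j)=o(1).
\]
Since $P(A\cap A')\to\theta^2\ge\sigma^2$, the second condition in \eqref{colour} fails for all $l\le l_j$ when $j$ is large.

Next, $\|z_j-R_j0\|\le\frac12\|w_{n_j}+w_{m_j}\|_1$. By \eqref{metric}, \eqref{shape} and \eqref{remote},
\[
P(G_j\triangle B_j)\le\bigl\|\tfrac12(\one_A+\one_{A'})-\theta\bigr\|_1+o(1)=\kappa(1-\sigma)+o(1).
\]
If $l>l_j$, then $\EE_l\one_{G_j}$ has values in $[0,1]$ and is independent of $\mathcal F_{l_j}$. So $\|\one_{B_j}-\EE_l\one_{G_j}\|_1=\kappa+o(1)$. By the triangle inequality,
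\[
\int V_l(g_j)=2\|\one_{G_j}-\EE_l\one_{G_j}\|_1\ge2\kappa\sigma-o(1)\ge2\sigma^2-o(1).
\]
Thus the first condition in \eqref{colour} fails for all $l>l_j$ when $j$ is large.
\end{proof}

\begin{lemma}\label{not2}
The case $i=2$ is impossible.
\end{lemma}

\begin{proof}
Let $t=\sigma/16$ and $y_j=\wlim_nR_j((1-t)w_n)\in K$. Choose $l=l_j$ so that $y_j$ is within $1/j$ in $L_1$ of an $\mathcal F_l$-measurable function. Then choose $n_j\ge j$ so that $A_{n_j}\in\mathcal T_l$ and $R_j$ moves $w_{n_j}$ by at most $1/j$. Let $\mathcal T_{k_j}$-measurable signs $g_j$ and sets $G_j$ be attached to $z_j=R_j((1-t)w_{n_j})$. It suffices to show that $g_j$ satisfies \eqref{colour} with this $l$ for large $j$.

By \eqref{dom} and \eqref{metric},
\[
\int V_l(g_j)\le2\int(1-a_{n_j}\EE_lg_j)=4P(G_j\triangle A_{n_j})\le4\kappa t+o(1).
\]
Since $4\kappa t\le\sigma^2/2$, the first condition holds.

By \eqref{dom}, $\|z_j-y_j\|\le1-t$ and $\|y_j\|\le t$. Applying \eqref{att} to $z_j-y_j$ and to $y_j$, we see that $\int g_jy_j$, $p(y_j)$ and $\|y_j\|$ all tend to $t$. For each $k$,
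\[
2^{-k}\bigl(\gamma_k\|y_j\|_1-p(y_j)\bigr)\le\|y_j\|-p(y_j)\to0,
\]
so also $\|y_j\|_1\to t$. As $\int y_j=0$, the positive and negative parts of $y_j$ satisfy
\[
\int y_j^\pm\to t/2,\qquad\int y_j^\pm(1\mp g_j)\to0 .
\]
Put $\psi_j^\pm=\min\{1,\kappa\EE_{k_j}y_j^\pm\}$. We have $y_j^\pm\le\rho$ and $\kappa\EE_{k_j}\rho\to1$ in $L_1$, so $\|\psi_j^\pm-\kappa\EE_{k_j}y_j^\pm\|_1\to0$. Since $g_j$ is $\mathcal T_{k_j}$-measurable, it follows that $\|\psi_j^\pm(1\mp g_j)\|_1\to0$. By the choice of $l$, $\|\EE_ly_j^\pm-\int y_j^\pm\|_1\le2/j$. The operators $\EE_l$ and $\EE_{k_j}$ commute, so $\EE_l\psi_j^\pm\to\kappa t/2$ in $L_1$. Now apply $\EE_l$ to
\[
1\pm g_j\ge\psi_j^\pm(1\pm g_j)=2\psi_j^\pm-\psi_j^\pm(1\mp g_j).
\]
We obtain $V_l(g_j)\ge1-|\EE_lg_j|\ge\kappa t-r_j$, where $\|r_j\|_1\to0$. Since $\kappa t\ge\sigma^2/16$, the probability in \eqref{colour} tends to $0$. So the second condition holds as well.
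\end{proof}

\begin{theorem}\label{Th2}
There is a Banach space $X$, isomorphic to $L_1[0,1]$, such that $X$ has WFPP and $X\oplus_\infty X$ does not.
\end{theorem}

\begin{proof}
By Lemmas \ref{tight}, \ref{not1} and \ref{not2}, the space $X$ constructed above has no minimal set with more than one point. The space $X\oplus_\infty X$ contains $(L,\|\cdot\|_*)$ isometrically, so it fails WFPP by Lemma \ref{fails}.
\end{proof}

\section{Consequences}

Conditions (b) and (d) are invariant under isomorphisms. Hence Theorem \ref{Th1} has the following special case, in which the norm of $Y$ plays no role.

\begin{corollary}
Let $X$ have WFPP. If $Y$ is reflexive, has the Radon--Nikod\'ym property or the point of continuity property, or embeds isomorphically into $c_0(\ell_p)$ for some $1\le p<\infty$, then $X\oplus_ZY$ has WFPP for every strictly monotone norm. In particular, $Y$ itself has WFPP.
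\end{corollary}

The first assertion of Theorem \ref{Th1} assumes nothing about $X$, so it also applies to infinite sums.

\begin{corollary}
Let $1\le p<\infty$, let $X$ have WFPP, and let each space of a family $(Y_i)$ satisfy one of the conditions \textup{(a)--(d)}. Then the $\ell_p$-sum of $X$ and all the $Y_i$ has WFPP.
\end{corollary}

\begin{proof}
For each $i$ the sum has the form $W_i\oplus_pY_i$, so the $i$th coordinate is constant on any minimal set. Such a set therefore lies in a translate of $X$.
\end{proof}

Thus every $\ell_1$-sum of spaces with normal structure has WFPP, although it may lack normal structure \cite{La2}.

The next corollary shows that uniform convexity in every direction cannot be weakened to strict convexity in the theorem of \cite{Wi1}, even for $X=\{0\}$.

\begin{corollary}
There is a strictly convex Banach space which fails WFPP. In particular, a space may fail WFPP without containing $L_1[0,1]$ isometrically.
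\end{corollary}

\begin{proof}
By Lemma \ref{fails}, it suffices to check that $\|\cdot\|_*$ is strictly convex. Suppose that $\|x+y\|_*=\|x\|_*+\|y\|_*>0$. Then the same equality holds for each norm $\max\{N,\nu_k\}$. Since $\EE_k(x+y)\to0$, we have $N(x+y)<\|x+y\|_1$, and so $N(x+y)<\nu_k(x+y)$ for large $k$. For such $k$ we get $\nu_k(x+y)=\nu_k(x)+\nu_k(y)$. Hence $\|Jx+Jy\|_2=\|Jx\|_2+\|Jy\|_2$, and $x,y$ are linearly dependent.
\end{proof}

Two cases are not settled here. We do not know whether a sum with a strictly monotone norm has WFPP when both summands are only assumed to have WFPP. Nor do we know whether $X\oplus_\infty Y$ has WFPP when $X$ has WFPP and $Y$ is finite-dimensional, which is Khamsi's question \cite{Kh} for the maximum norm.

\begin{thebibliography}{99}

\bibitem{Al} D. E. Alspach, \emph{A fixed point free nonexpansive map}, Proc. Amer. Math. Soc. 82 (1981), 423--424.

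\bibitem{Ba} C. S. Barroso, \emph{Every Banach space isomorphic to $c_0$ has the weak fixed point property}, arXiv:2612.09234.

\bibitem{BKS} L. P. Belluce, W. A. Kirk and E. F. Steiner, \emph{Normal structure in Banach spaces}, Pacific J. Math. 26 (1968), 433--440.

\bibitem{Br} R. E. Bruck, \emph{A common fixed point theorem for compact convex semigroups of nonexpansive mappings}, Proc. Amer. Math. Soc. 53 (1975), 113--116.

\bibitem{BLS} J. Burns, C. Lennard and J. Sivek, \emph{A contractive fixed point free mapping on a weakly compact convex set}, Studia Math. 223 (2014), 275--283.

\bibitem{Do} T. Dom\'{\i}nguez Benavides, \emph{A geometrical coefficient implying the fixed point property and stability results}, Houston J. Math. 22 (1996), 835--849.

\bibitem{GGMS} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. 70 (1987), no. 378.

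\bibitem{Go} K. Goebel, \emph{On the structure of minimal invariant sets for nonexpansive mappings}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A 29 (1975), 73--77.

\bibitem{GoKi} K. Goebel and W. A. Kirk, \emph{Topics in Metric Fixed Point Theory}, Cambridge Univ. Press, Cambridge, 1990.

\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008), 223--237.

\bibitem{Ka} L. A. Karlovitz, \emph{Existence of fixed points of nonexpansive mappings in a space without normal structure}, Pacific J. Math. 66 (1976), 153--159.

\bibitem{Kh} M. A. Khamsi, \emph{On normal structure, fixed-point property and contractions of type $(\gamma)$}, Proc. Amer. Math. Soc. 106 (1989), 995--1001.

\bibitem{Ki} W. A. Kirk, \emph{A fixed point theorem for mappings which do not increase distances}, Amer. Math. Monthly 72 (1965), 1004--1006.

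\bibitem{La1} T. Landes, \emph{Permanence properties of normal structure}, Pacific J. Math. 110 (1984), 125--143.

\bibitem{La2} T. Landes, \emph{Normal structure and the sum-property}, Pacific J. Math. 123 (1986), 127--147.

\bibitem{Li} P.-K. Lin, \emph{There is an equivalent norm on $\ell_1$ that has the fixed point property}, Nonlinear Anal. 68 (2008), 2303--2308.

\bibitem{Ma} B. Maurey, \emph{Points fixes des contractions de certains faiblement compacts de $L^1$}, S\'eminaire d'Analyse Fonctionnelle 1980--81, Exp. VIII, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{OAI} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{PrWi} S. Prus and A. Wi\'snicki, \emph{On the fixed point property in direct sums of Banach spaces with strictly monotone norms}, Studia Math. 186 (2008), 87--99.

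\bibitem{Sz} M. Szczepanik, \emph{The weak fixed point property of direct sums of some Banach spaces}, Topol. Methods Nonlinear Anal. 54 (2019), 641--648.

\bibitem{Ta} R. Tanaka, \emph{Reading OpenAI's fixed-point argument in reflexive Banach spaces: Ordered trees, finite switching, and an RNP extension}, Exact Mathematics with AI, expository note, October 16, 2026.

\bibitem{Wi1} A. Wi\'snicki, \emph{On the fixed points of nonexpansive mappings in direct sums of Banach spaces}, Studia Math. 207 (2011), 75--84.

\bibitem{Wi2} A. Wi\'snicki, \emph{The fixed point property in direct sums and modulus $R(a,X)$}, arXiv:1210.7823.

\end{thebibliography}

\end{document}
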